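# Merging Causal States and the Exact Excess Entropy of Every Finite ε-Machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellison, Mahoney, and Crutchfield identified the excess entropy with the mutual information between predictive and retrodictive causal states. This yields a finite calculation when both state sets are finite. However, two predictive states can give rise to infinitely many retrodictive ones, and the later spectral method has a similar limitation. We remove the restriction. For every ε-machine with $n$ states, we write the excess entropy as the statistical complexity corrected by $n-1$ terms of alternating sign. Each term is an explicit integral of the resolvent of a finite matrix read off the forward machine. For fixed $n$, the formula gives any number of digits in polynomial time, however slowly the process synchronizes. Two further results limit what any formula can do. With $n$ unbounded, the calculation is #P-hard. And with only two states, the excess entropy can be smooth but nowhere analytic on an open set of machines, so no elementary closed form exists.

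## Introduction

A predictor forgets. Two histories that call for different forecasts now may, after the same few observations, call for identical forecasts ever after. Once that happens, no later measurement helps to tell them apart. Whatever doubt remains about which history occurred is information that the predictor had to store and that the future never displays.

Here we turn this observation into an exact calculation of the *excess entropy* $\mathbf E$, the mutual information between past and future. It is a standard measure of organization in time series, spin chains, and neural data [2, 3]. Ellison, Mahoney, and Crutchfield [1] showed how to obtain it from a process's minimal predictor, its ε-machine. Their method and its successors first build an auxiliary machine, though, and that machine can be infinite even when the ε-machine is very small.

We begin by recalling ε-machines and the existing methods. We then introduce finite machines that follow several causal states until they merge, and prove that these determine $\mathbf E$. After analyzing the cost of the calculation, we solve all two-state ε-machines and work through examples.

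The outcome is one formula that holds for all finite ε-machines. It needs no reverse machine, mixed states, synchronizing word, or finite Markov or cryptic order.

The closest antecedent of our construction is the pairwise-merger machine of Riechers, Mahoney, Aghamohammadi, and Crutchfield [4]. They used it to calculate overlaps of quantum signal states, and they noted that mergers contribute to crypticity. To recover $\mathbf E$ we will need complex weights and mergers of more than two states.

## Causal Models

Consider a stationary ergodic process on a finite alphabet, with past $\overleftarrow X=\ldots X_{-2}X_{-1}$, future $\overrightarrow X=X_0X_1\ldots$, and blocks $X_0^L=X_0\ldots X_{L-1}$. Its *predictive causal state* $\mathcal S^+$ is the class of pasts that share a conditional distribution over futures [5]. Exchanging past and future defines the *retrodictive causal state* $\mathcal S^-$. With their transitions, these form the forward and reverse ε-machines $M^+$ and $M^-$.

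We assume that $M^+$ has finitely many recurrent states $1,\ldots,n$. Such a machine has three properties:

1. It is *unifilar*: state $a$ emits $x$ with probability $p_a(x)$ and then moves to a uniquely determined state $ax$.
2. It is strongly connected.
3. Different states give different distributions over futures.

Conversely, a finite machine with these properties is the ε-machine of the process it generates. In particular, its state is almost surely a function of the past [6].

Let $P_a(w)$ be the probability of emitting the word $w$ from $a$, and let $aw$ be the state reached. Unifilarity gives

$$P_a(xw)=p_a(x)\,P_{ax}(w). \tag{1}$$

Stationary state probabilities are written $\pi_a$, and an unsubscripted $\pi$ is the usual constant. Information is measured in nats.

The *statistical complexity* is $C_\mu=H[\mathcal S^+]=-\sum_a\pi_a\ln\pi_a$. Past and future are independent given $\mathcal S^+$, so $\mathbf E=I[\mathcal S^+;\overrightarrow X]$. Therefore

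$$\mathbf E=C_\mu-\chi^+,\qquad \chi^+=\lim_{L\to\infty}H[\mathcal S^+|X_0^L]. \tag{2}$$

Our task is to calculate the forward *crypticity* $\chi^+$.

## Excess Entropy

Several routes from $M^+$ to $\mathbf E$ are known.

First, Ref. [1] proved that $\mathbf E=I[\mathcal S^+;\mathcal S^-]$ and obtained the joint distribution by constructing $M^-$. The result is a closed form when $M^-$ is finite. Reference [7] later exhibited a process that is finite in one direction and infinite in the other. A recent implementation abandons the construction once the state set grows past a threshold [8].

Second, an expansion of the crypticity gives a finite expression for processes of finite cryptic order [9].

Third, Crutchfield, Ellison, and Riechers expressed $\mathbf E$ through the spectrum of the *mixed-state presentation*, whose states are the distributions over causal states induced by finite words [10, 11]. This is a finite formula when there are finitely many such distributions. Otherwise it involves an infinite-dimensional operator.

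Beyond these cases one can truncate at a finite word length. The error decays exponentially [12], but at a rate that depends on the machine and can be arbitrarily slow. We will meet a two-state process for which all three finiteness conditions fail.

## Merger Machines

The difficulty is that a mixed state records likelihood ratios, and these can take infinitely many values. We will instead carry the ratios as complex phases on the edges of a finite graph.

Fix $k\ge2$. A tuple of states $\mathbf a=(a_1,\ldots,a_k)$ is *merged* if all its entries are equal. A word $w$ allowed from every entry takes $\mathbf a$ to $\mathbf aw=(a_1w,\ldots,a_kw)$, and it *merges* $\mathbf a$ if $\mathbf aw$ is merged. Let

$$\mathcal D_k=\Big\{s\in\mathbb C^k:\ \sum_j s_j=1,\ \operatorname{Re}s_j>0\Big\},$$

and set $0^{s_j}=0$.

**Definition.** For $s\in\mathcal D_k$, the *order-$k$ merger machine* has the $n^k-n$ unmerged tuples as its states. Its transition matrix and exit vector are

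$$W_k(s)_{\mathbf{ab}}=\sum_{x:\ \mathbf ax=\mathbf b}\ \prod_{j=1}^k p_{a_j}(x)^{s_j},\qquad r_k(s)_{\mathbf a}=\sum_{x:\ \mathbf ax\text{ merged}}\ \prod_{j=1}^k p_{a_j}(x)^{s_j}.$$

Its initial row vector $\omega_k(s)$ has entry $\prod_j\pi_{a_j}^{s_j}$ if $a_1<\cdots<a_k$, and zero otherwise.

For $k=2$ and $s=(\tfrac12,\tfrac12)$ these are the edge weights of Ref. [4]. In general, the machine calculates the vector

$$A^L(s)_{\mathbf a}=\sum_{|w|=L}\ \prod_jP_{a_j}(w)^{s_j},$$

whose entries are known in statistics as Hellinger transforms [13]. Let $\|\cdot\|$ denote the maximum absolute row sum, and put

$$\Delta=\min_{a\ne b}\sum_{|w|=n}\Big(\sqrt{P_a(w)}-\sqrt{P_b(w)}\Big)^2 .$$

**Proposition 1.** We have $\Delta>0$. For $s\in\mathcal D_k$ and $\sigma=\min_j\operatorname{Re}s_j$,

$$\|W_k^n\|\le1-\sigma\Delta,\qquad \|(I-W_k)^{-1}\|\le\frac{n}{\sigma\Delta}. \tag{3}$$

Moreover, every entry of $A^L$ has modulus at most $1$, and $A^L\to(I-W_k)^{-1}r_k$ as $L\to\infty$.

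**Proof.** The first claim is Moore's refinement argument [14]. Write $a\sim_Lb$ if $P_a$ and $P_b$ agree on words of length $L$. By Eq. (1), $a\sim_{L+1}b$ exactly when $p_a=p_b$ and $ax\sim_Lbx$ for every allowed $x$. Each partition therefore refines the previous one and is determined by it. The sequence stabilizes within $n-1$ steps, and its limit separates all states. So $\Delta>0$.

Let $\sigma_j=\operatorname{Re}s_j$ and $P_j=P_{a_j}(w)$. The weighted arithmetic–geometric mean inequality gives $|\prod_jP_j^{s_j}|\le\sum_j\sigma_jP_j$. Summing over words shows that $|A^L_{\mathbf a}|\le1$ and $\|W_k\|\le1$.

An unmerged tuple has two different entries, say $a_1\ne a_2$. Apply the same inequality after moving weight $\sigma$ from each of $P_1$ and $P_2$ onto $\sqrt{P_1P_2}$:

$$\prod_jP_j^{\sigma_j}\le\sum_j\sigma_jP_j-\sigma\big(\sqrt{P_1}-\sqrt{P_2}\big)^2 .$$

Summing over words of length $n$ gives the first bound in Eq. (3). The geometric series for $(I-W_k)^{-1}$ gives the second.

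Finally, a merged tuple $(b,\ldots,b)$ has Hellinger transform $\sum_wP_b(w)=1$, because the exponents sum to one. Splitting off the first symbol with Eq. (1) thus gives $A^{L+1}=r_k+W_kA^L$. The limit follows from Eq. (3). ∎

We may therefore define the *merger amplitude*

$$Z_k(s)=\omega_k(s)\,\big(I-W_k(s)\big)^{-1}\,r_k(s). \tag{4}$$

It is a rational function of the numbers $p_a(x)^{s_j}$ and $\pi_a^{s_j}$. It is holomorphic on $\mathcal D_k$, where it obeys $|Z_k|\le n^k$. Note that this bound does not involve $\Delta$.

### Finite Retrodiction

Mergers also delimit the method of Ref. [1]. The following criterion is the *twins property* from the determinization of weighted automata [15], carried over to ε-machines.

**Proposition 2.** $M^-$ is finite if and only if $P_a(w)=P_b(w)$ whenever $aw=a$, $bw=b$, and some word merges $(a,b)$.

**Proof.** Let $\nu_a=\Pr(\mathcal S^+=a|\overrightarrow X)$. Then $\Pr(\overleftarrow X|\overrightarrow X)=\sum_a\nu_a\Pr(\overleftarrow X|\mathcal S^+=a)$. The distributions on the right are mutually singular, since the past determines $\mathcal S^+$. Hence retrodictive states correspond one-to-one to values of $\nu$.

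Given $\mathcal S^+=a$, martingale convergence shows that almost surely

$$\frac{\nu_b}{\nu_a}=\frac{\pi_b}{\pi_a}\lim_{L\to\infty}\frac{P_b(X_0^L)}{P_a(X_0^L)} .$$

If a prefix merges $(a,b)$, the ratio is constant from then on. If none does, the limit is almost surely zero. To see this, note that the expectation of $\sqrt{P_b/P_a}$ over nonmerging words of length $L$ is a row sum of $W_2(\tfrac12,\tfrac12)^L$. This tends to zero, and Fatou's lemma applies.

Under the stated condition, deleting loops from a merging word leaves its ratio unchanged. So $\nu$ takes finitely many values. If the condition fails for $w$, and $v$ merges $(a,b)$, then the prefixes $w^mv$ give infinitely many ratios, each with positive probability. ∎

That is, finiteness of $M^-$ requires an exact balance on every loop that precedes a merger. The merger machines are finite regardless.

## Excess Entropy from Mergers

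It remains to express an entropy through products of powers. For nonnegative $v_1,\ldots,v_n$ with sum $V$, let

$$\mathcal H(v)=\sum_av_a\ln\frac V{v_a}.$$

For $k\ge2$ arguments, let

$$\phi(v_1,\ldots,v_k)=\int_0^\infty\prod_{j=1}^k\big(1-e^{-tv_j}\big)\frac{dt}{t^2}\ \ge0 .$$

**Proposition 3.** We have

$$\mathcal H(v)=\sum_{k=2}^n(-1)^k\sum_{a_1<\cdots<a_k}\phi(v_{a_1},\ldots,v_{a_k}).$$

Stopping at an even $k$ gives an upper bound, and stopping at an odd $k$ gives a lower bound.

**Proof.** Put $y_a=1-e^{-tv_a}$ and $B(t)=\prod_a(1-y_a)-1+\sum_ay_a$. The function $B$ is bounded and is $O(t^2)$ near zero. Integration by parts and Frullani's integral give

$$\int_0^\infty B(t)\frac{dt}{t^2}=\sum_av_a\int_0^\infty\frac{e^{-tv_a}-e^{-tV}}{t}\,dt=\mathcal H(v).$$

Expanding the product gives $B=\sum_{k\ge2}(-1)^k\sum_{a_1<\cdots<a_k}y_{a_1}\cdots y_{a_k}$, which proves the identity. The bounds follow by integrating Bonferroni's inequalities for independent events of probabilities $y_a$. ∎

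Integral representations of the logarithm are a familiar tool in information theory [16]. The advantage of this one is that each term factorizes under a Mellin transform. Let $\gamma(z)=\Gamma(1-z)/z$. In all integrals over $u\in\mathbb R^{k-1}$ we take

$$s_j=\frac1k+iu_j\quad(1\le j\le k),\qquad u_k=-(u_1+\cdots+u_{k-1}).$$

Stirling's formula gives

$$|\gamma(z)|=O\big(e^{-|\operatorname{Im}z|}\big), \tag{5}$$

uniformly for $\operatorname{Re}z$ in a compact subset of $(0,1)$.

**Proposition 4.** We have

$$\phi(v_1,\ldots,v_k)=\int_{\mathbb R^{k-1}}\prod_{j=1}^k\gamma(s_j)\,v_j^{s_j}\ \frac{du}{(2\pi)^{k-1}}.$$

**Proof.** Both sides vanish if some $v_j=0$. Otherwise write $v_j=e^{\lambda_j}$, and let $g(\tau)=e^{-\tau/k}(1-\exp(-e^\tau))$. The substitution $t=e^\tau$ gives

$$\phi=\prod_jv_j^{1/k}\int_{\mathbb R}\prod_jg(\tau+\lambda_j)\,d\tau .$$

For $0<\operatorname{Re}z<1$, integration by parts gives $\int_0^\infty(1-e^{-y})y^{-z-1}dy=\gamma(z)$. Hence $\int g(\tau)e^{-iu\tau}d\tau=\gamma(1/k+iu)$. Both $g$ and its transform are integrable. So we may insert

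$$g(\tau+\lambda_j)=\int_{\mathbb R}\gamma(s_j)\,e^{iu_j(\tau+\lambda_j)}\frac{du_j}{2\pi}$$

for each $j<k$ and integrate over $\tau$ first. That integral is $\int g(\tau+\lambda_k)e^{-iu_k\tau}d\tau=\gamma(s_k)e^{iu_k\lambda_k}$. Since $v_j^{1/k}e^{iu_j\lambda_j}=v_j^{s_j}$, the claim follows. ∎

The case $k=2$ is the known spectral representation of the Jensen–Shannon kernel [17]. We can now state the main result.

**Theorem 1.** For every ε-machine with $n$ states,

$$\mathbf E=C_\mu-\chi_2+\chi_3-\cdots-(-1)^n\chi_n, \tag{6}$$

where

$$\chi_k=\int_{\mathbb R^{k-1}}\omega_k(s)\big(I-W_k(s)\big)^{-1}r_k(s)\ \prod_{j=1}^k\frac{\Gamma(1-s_j)}{s_j}\ \frac{du}{(2\pi)^{k-1}}. \tag{7}$$

Each integral converges absolutely and is nonnegative.

**Proof.** By the definition of conditional entropy,

$$H[\mathcal S^+|X_0^L]=\sum_{|w|=L}\mathcal H\big(\pi_1P_1(w),\ldots,\pi_nP_n(w)\big).$$

By Prop. 3 this equals $\sum_{k=2}^n(-1)^k\chi_k(L)$, where

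$$\chi_k(L)=\sum_{a_1<\cdots<a_k}\ \sum_{|w|=L}\phi\big(\pi_{a_1}P_{a_1}(w),\ldots,\pi_{a_k}P_{a_k}(w)\big)\ \ge0 .$$

Applying Prop. 4 to each of these finitely many terms gives

$$\chi_k(L)=\int\omega_k(s)A^L(s)\prod_j\gamma(s_j)\ \frac{du}{(2\pi)^{k-1}} .$$

By Prop. 1, $\omega_kA^L$ is bounded by $n^k$ and converges pointwise to $Z_k$. By Eq. (5), $\prod_j\gamma(s_j)$ is integrable. Dominated convergence gives $\chi_k(L)\to\chi_k$, and Eq. (2) completes the proof. ∎

Thus $I[\mathcal S^+;\mathcal S^-]$ can be evaluated without constructing $\mathcal S^-$. Since $\mathbf E$ is symmetric under time reversal, it is enough that the ε-machine be finite in one direction.

### Upper and Lower Bounds

**Corollary 1.** The partial sum $C_\mu-\sum_{k=2}^K(-1)^k\chi_k$ is an upper bound on $\mathbf E$ for odd $K$ and a lower bound for even $K$. It equals $\mathbf E$ if no word merges $K+1$ distinct states.

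**Proof.** Sum the inequalities of Prop. 3 over words and let $L\to\infty$. For the last claim, every term $\omega_kW_k^lr_k$ in the series for $Z_k$ vanishes when $k>K$. ∎

The familiar bound $\mathbf E\le C_\mu$ is the case $K=1$. The next two cases give

$$C_\mu-\chi_2\le\mathbf E\le C_\mu-\chi_2+\chi_3 .$$

As usual with inclusion–exclusion, successive bounds need not tighten monotonically.

### Smoothness

**Corollary 2.** Among ε-machines with a given labeled graph, $\mathbf E$ is an infinitely differentiable function of the edge probabilities.

**Proof.** The $\pi_a$ are positive and smooth in these probabilities, and $\Delta$ is positive and continuous. By Eq. (3), the resolvent is locally bounded, uniformly in $u$. Each derivative of $Z_k$ is therefore locally bounded by a polynomial in $|u|$. Equation (5) then permits differentiation under the integral. ∎

## Calculating Excess Entropy

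An exact integral is useful only if it can be evaluated. The bound $|Z_k|\le n^k$ lets a single quadrature rule serve all machines of a given size.

**Theorem 2.** Fix $k$. For $0<\delta<1/2$, the term $\chi_k$ is within $\delta$ of a weighted sum of

$$O\big(\log^{2k-2}(n/\delta)\big)$$

values of $Z_k$. The nodes and weights depend only on $k$, $n$, and $\delta$. For rational transition probabilities, $\chi_k$ can be computed to within $\delta$ deterministically, in time polynomial in $\log(1/\delta)$ and the bit length of the machine.

**Proof.** We use the standard analysis of the trapezoidal rule [18]. Implied constants depend only on $k$. Let $f(u)=Z_k(s)\prod_j\gamma(s_j)$ and $\rho=1/(2k^2)$. If $|\operatorname{Im}u_j|\le\rho$ for all $j<k$, then every $\operatorname{Re}s_j$ lies in $[1/(2k),3/4]$. In that region $f$ is holomorphic, and Eq. (5) gives

$$|f(u)|=O\big(n^ke^{-|\operatorname{Re}u|_1}\big).$$

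Shifting each contour by $\pm i\rho$ bounds the Fourier transform: $|\hat f(\xi)|=O(n^ke^{-\rho|\xi|_1})$. For a mesh $h\le1$, Poisson summation then gives

$$h^{k-1}\sum_{m\in\mathbb Z^{k-1}}f(hm)=\sum_{m\in\mathbb Z^{k-1}}\hat f(2\pi m/h)=\int f\,du+O\big(n^ke^{-2\pi\rho/h}\big).$$

Discarding the nodes outside $[-U,U]^{k-1}$ costs $O(n^ke^{-U})$. So $U$ and $1/h$ of order $\log(n/\delta)$ suffice, which gives the stated number of nodes.

Now let $D$ be a common denominator of the transition probabilities. Unequal probabilities of length-$n$ words differ by at least $D^{-n}$, so $\Delta\ge D^{-2n}/4$. At every node, Eq. (3) gives $\|(I-W_k)^{-1}\|\le4knD^{2n}$. It therefore suffices to evaluate the powers and Gamma functions to polynomially many bits. The resulting linear systems have dimension less than $n^k$ and can be solved exactly in polynomial time. ∎

**Corollary 3.** For fixed $n$, $\mathbf E$ can be computed to within $\delta$ in time polynomial in $\log(1/\delta)$ and the bit length of the machine. The same holds for unbounded $n$ if no word merges more than a fixed number of distinct states.

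**Proof.** Combine Thms. 1 and 2 with Cor. 1. ∎

Slow synchronization thus affects only the working precision. The exponential cost in the merger order is a different matter, and one should not expect a polynomial bound there.

**Theorem 3.** Given an ε-machine with rational transition probabilities and an integer $b$ in unary, computing $\mathbf E$ to within $2^{-b}$ is #P-hard under Turing reductions.

**Proof.** See Appendix A. ∎

Kiefer proved an analogous hardness result for the total variation distance between hidden Markov models [19].

## Calculational Example

We illustrate the procedure by solving every ε-machine with two states $A$ and $B$, over any finite alphabet. Only $k=2$ contributes. The exponents are $s=\tfrac12+iu$ and its conjugate $\bar s$. The reflection formula for $\Gamma$ gives

$$\frac{\gamma(s)\gamma(\bar s)}{2\pi}=\kappa(u)\equiv\frac{2}{(1+4u^2)\cosh\pi u}.$$

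A symbol allowed from both states either fixes them, exchanges them, or merges them. Let $\zeta_f$, $\zeta_e$, and $\zeta_m$ be the sums of $p_A(x)^sp_B(x)^{\bar s}$ over these three classes. On the tuples $(A,B)$ and $(B,A)$,

$$W_2=\begin{pmatrix}\zeta_f&\zeta_e\\ \bar\zeta_e&\bar\zeta_f\end{pmatrix},\qquad r_2=\begin{pmatrix}\zeta_m\\ \bar\zeta_m\end{pmatrix},\qquad \omega_2=\big(\pi_A^s\pi_B^{\bar s},\ 0\big).$$

Inverting $I-W_2$ gives

$$\mathbf E=C_\mu-\int_{-\infty}^{\infty}\pi_A^s\pi_B^{\bar s}\ \frac{(1-\bar\zeta_f)\,\zeta_m+\zeta_e\bar\zeta_m}{|1-\zeta_f|^2-|\zeta_e|^2}\ \kappa(u)\,du. \tag{8}$$

## Examples

We first recover three results of Ref. [1] and then treat a process that its method cannot finish. Here $H(\cdot)$ is the binary entropy function. By Prop. 3, $\phi(v_1,v_2)=(v_1+v_2)\,H\big(v_1/(v_1+v_2)\big)$.

### Even and Golden Mean Processes

In both processes, $A$ loops with probability $p$ and otherwise moves to $B$, which returns to $A$ on a $1$. So $(\pi_A,\pi_B)=(1,1-p)/(2-p)$.

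In the Even Process the loop emits $0$, and the shared symbol $1$ exchanges the states. Hence $\zeta_m=0$ and $\mathbf E=C_\mu$.

In the Golden Mean Process the loop emits $1$, which merges the states. Hence $\zeta_f=\zeta_e=0$, and Prop. 4 gives

$$\chi^+=\phi(\pi_Ap,\pi_B)=\frac{H(p)}{2-p}.$$

### Random Insertion Process

On a $0$, this machine moves $A\to B$ with probability $p$ and $B\to C$ with probability $q$. On a $1$, it moves $A\to C$, $B\to C$, and $C\to A$. Its stationary distribution is $(1,p,1)/(p+2)$.

A pair of distinct states that includes $C$ never merges, so $\chi_3=0$. The only merger is that of $(A,B)$ on a $1$. Therefore

$$\chi^+=\phi\Big(\frac{1-p}{p+2},\frac{p(1-q)}{p+2}\Big)=\frac{1-pq}{p+2}\,H\Big(\frac{1-p}{1-pq}\Big).$$

Reference [1] obtained this value from a four-state reverse machine.

### Loaded Dice Process

Take $n$ differently loaded dice and roll one at a time. Faces in a set $\mathcal K$ say to keep the current die. Every other face names the die to be rolled next. Each $W_k$ is then diagonal, and

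$$Z_k(s)=\sum_{a_1<\cdots<a_k}\frac{\sum_{x\notin\mathcal K}\prod_j\big(\pi_{a_j}p_{a_j}(x)\big)^{s_j}}{1-\sum_{x\in\mathcal K}\prod_jp_{a_j}(x)^{s_j}} .$$

Two dice $A$ and $B$ already show something new. Let face $3$ name $A$, let face $4$ name $B$, and let $\mathcal K=\{1,2,5,6\}$. Face $5$ occurs only on $A$ and face $6$ only on $B$. All ten remaining probabilities are positive, giving an eight-parameter family of ε-machines. Stationarity requires $\pi_Ap_A(4)=\pi_Bp_B(3)$. Put $g_x=\sqrt{p_A(x)p_B(x)}$ and

$$\alpha=\ln\frac{p_A(1)}{p_B(1)},\quad \beta=\ln\frac{p_B(2)}{p_A(2)},\quad \lambda_3=\ln\frac{p_A(3)}{p_A(4)},\quad \lambda_4=\ln\frac{p_B(3)}{p_B(4)}.$$

When $\alpha\neq0$, none of the three earlier calculations is finite. The reverse machine is infinite by Prop. 2. The words $1^m3$ merge the states arbitrarily late, so the cryptic order is infinite. And the words $1^m$ induce infinitely many mixed states. Equation (8), however, immediately gives

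$$\mathbf E=C_\mu-\sqrt{\pi_A\pi_B}\int_{-\infty}^\infty\frac{g_3e^{i\lambda_3u}+g_4e^{i\lambda_4u}}{1-g_1e^{i\alpha u}-g_2e^{-i\beta u}}\ \kappa(u)\,du. \tag{9}$$

Can this integral be reduced to finitely many logarithms, as in the previous examples? It cannot.

**Theorem 4.** The excess entropy of the two-dice family is infinitely differentiable everywhere. It is real-analytic at a point if and only if $\alpha\beta<0$ there. In particular, it is nowhere analytic on the open set where faces $1$ and $2$ favor different dice.

**Proof.** Smoothness is Cor. 2. Appendix B proves the rest. ∎

A finite expression in algebraic functions, exponentials, and logarithms is analytic somewhere in every open set on which it is defined. So no such expression equals $\mathbf E$ on any open part of the region $\alpha\beta>0$. The cause is conflicting evidence: arbitrarily long runs of $1$s and $2$s can leave the two dice almost equally likely.

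This separates $\mathbf E$ from $C_\mu$ and from the entropy rate $-\sum_{a,x}\pi_ap_a(x)\ln p_a(x)$, which are analytic throughout the family. Under suitable positivity conditions, the entropy rate is analytic even for nonunifilar models [20].

## Conclusions

The excess entropy can be calculated exactly from any finite ε-machine. The stored information that the future fails to reveal decomposes, by inclusion–exclusion, into contributions from merging pairs, triples, and larger sets of causal states. Each contribution is an integral of a finite resolvent. Infinite reverse machines and infinite mixed-state presentations no longer obstruct the calculation.

The two negative results explain the shape of the formula. Theorem 4 shows that its integrals cannot in general be replaced by elementary expressions. Theorem 3 shows that no method computes $\mathbf E$ to arbitrary precision in time polynomial in the number of states, unless every #P problem can be solved in polynomial time.

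Several questions remain. Our hardness proof uses exponentially small errors, so it does not decide whether a fixed accuracy can be reached in polynomial time for all ε-machines. The formula does not supply the retrodictive complexity $H[\mathcal S^-]$. Finally, it rests on the factorization in Eq. (1), and so it does not cover processes whose ε-machines are infinite in both directions.

## Appendix A: Calculating Excess Entropy Is #P-Hard

We first show that $\mathbf E$ determines the entropy of a mixture $R=\sum_cw_cR_c$ of product distributions on $\{0,1\}^N$, where $N\ge2$ and all $w_c>0$.

Build a machine with a hub state that emits a label $c$, distinct from $0$ and $1$, with probability $w_c$. A chain of $N$ states then emits $Y_1\ldots Y_N$ according to $R_c$ and returns to the hub. This machine is unifilar and strongly connected. Identifying equivalent states, by the refinement in the proof of Prop. 1, yields its ε-machine in polynomial time.

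The process consists of independent blocks with a uniformly distributed phase. The past and the future each determine that phase. Since the $Y_t$ are independent given $c$,

$$(N+1)\big(\mathbf E-\ln(N+1)\big)=\sum_{t=1}^NI[c\,;Y_t\ldots Y_N].$$

Subtracting the same identity for the mixture with its first coordinate deleted leaves

$$I[c\,;Y_1\ldots Y_N]=H[R]-\sum_cw_cH[R_c].$$

Each $H[R_c]$ is a sum of $N$ binary entropies. So two excess entropies determine $H[R]$.

Now take a formula in disjunctive normal form with $N$ variables and $m\ge1$ satisfiable terms. Counting its falsifying assignments is the #P-complete problem #SAT for its negation [21]. Call this count $J$.

Let $Q$ choose a term uniformly and then choose uniformly among the assignments satisfying that term. Let $Q_\eta=(1-\eta)Q+\eta\,2^{-N}$. These are mixtures of product distributions. For $\eta\le1/4$, consider

$$G=H[Q_0]-2H[Q_\eta]+H[Q_{2\eta}].$$

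Each falsifying assignment contributes exactly $-2\eta\,2^{-N}\ln2$ to $G$. A satisfying assignment has probability at least $2^{-N}/(2m)$ under all three distributions, and its probability changes in equal steps of size at most $\eta$. The second derivative of $-z\ln z$ is $-1/z$, so it contributes at most $2m2^N\eta^2$ in modulus. Hence

$$\left|J+\frac{2^NG}{2\eta\ln2}\right|\le\frac{m\,8^N\eta}{\ln2}.$$

For $\eta=8^{-N}/(16m)$ the right side is less than $1/4$. Six excess entropies, each known to $O(N+\log m)$ bits, therefore determine the integer $J$. ∎

## Appendix B: Where the Loaded Dice Excess Entropy Is Analytic

Since $C_\mu$ is analytic, we study $\chi^+$. We have $g_1+g_2<1$, so expanding the denominator in Eq. (9) gives

$$\chi^+=\sum_{y\in\{3,4\}}\ \sum_{m_1,m_2\ge0}c(y,m_1,m_2)\,F(\lambda_y+m_1\alpha-m_2\beta), \tag{10}$$

where

$$c(y,m_1,m_2)=\sqrt{\pi_A\pi_B}\;g_y\binom{m_1+m_2}{m_1}g_1^{m_1}g_2^{m_2}.$$

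By Props. 3 and 4, for real $z$,

$$F(z)=\int e^{izu}\kappa(u)\,du=\phi(e^{z/2},e^{-z/2})=2\cosh(z/2)\ln(1+e^{-z})+ze^{-z/2}.$$

The function $F$ is even, and each of its derivatives is bounded on the real line. The last expression continues it holomorphically to the union of the strip $|\operatorname{Im}z|<\pi$ and the half-plane $\operatorname{Re}z>0$. It also shows that

$$|F(z)|=O(1+|\operatorname{Im}z|)\qquad\text{for }\operatorname{Re}z\ge1. \tag{11}$$

Evenness gives the corresponding statements in the left half-plane.

**The case $\alpha\beta<0$.** In a small complex neighborhood of the parameter point, all but finitely many arguments in Eq. (10) satisfy $|\operatorname{Re}z|\ge1$. Also, $|g_1|+|g_2|$ stays bounded away from $1$. By Eq. (11) those terms converge uniformly. The finitely many others are analytic, and so $\chi^+$ is analytic.

**The case $\alpha,\beta>0$.** Call a point *resonant* if

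$$\alpha=ph,\qquad\beta=qh,\qquad\lambda_3,\lambda_4\in h\mathbb Z$$

for some $h>0$ and coprime positive integers $p$ and $q$. Resonant points are dense in this region. Indeed, we can approximate $\alpha/\beta$ by a reduced fraction with a large denominator, which makes $h$ small, and then adjust $p_A(3)$ and $p_B(4)$ slightly.

Fix a resonant point. Vary $\beta$ along the analytic curve $p_A(2)=g_2e^{-\beta/2}$, $p_B(2)=g_2e^{\beta/2}$, letting faces $5$ and $6$ absorb the change in normalization. Nothing else in Eq. (10) changes. For even $d$, termwise differentiation at the resonant point gives

$$\partial_\beta^d\chi^+=\sum_{j\in\mathbb Z}M_d(j)\,F^{(d)}(jh). \tag{12}$$

Here $M_d(j)$ is the sum of $m_2^d\,c(y,m_1,m_2)$ over the terms whose argument is $jh$. We show in four steps that $j=0$ dominates. All constants below are positive and independent of $d$.

*(i) Total weight.* Choose $t>0$ with $g_1+g_2e^t<1$. Since $m_2^d\le d!\,t^{-d}e^{tm_2}$,

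$$\sum_jM_d(j)\le C\,d!\,t^{-d}.$$

This bound also justifies the termwise differentiation.

*(ii) The central term.* Every integer has the form $l_1p-l_2q$ with integers $l_1,l_2\ge0$. Choose these so that $\lambda_3+l_1\alpha-l_2\beta=0$. The term $(3,\,l_1+qd,\,l_2+pd)$ has argument zero and has $m_2^d\ge d!$. Hence

$$M_d(0)\ge c_1\,d!\,\theta^d,\qquad\theta=g_1^qg_2^p .$$

For $u\ge1$ we have $\kappa(u)\ge\tfrac25u^{-2}e^{-\pi u}$. So, for large even $d$,

$$|F^{(d)}(0)|=\int u^d\kappa(u)\,du\ge c_2\,(d-2)!\,\pi^{-d}.$$

*(iii) Distant terms.* Let $R=2\pi/(t\theta)$. For $|jh|\ge R+1$, Cauchy's estimate and Eq. (11) give $|F^{(d)}(jh)|\le C_R\,d!\,R^{-d}$. By (i), these terms total at most $C'(d!)^2\theta^d(2\pi)^{-d}$. By (ii), this is $O(d^2\,2^{-d})$ times the central term.

*(iv) The finitely many remaining terms.* Fix $j\ne0$, and choose $l_1,l_2\ge0$ with $l_1p-l_2q=-j$. The shift $(m_1,m_2)\mapsto(m_1+l_1,m_2+l_2)$ maps the terms of $M_d(j)$ injectively to terms of $M_d(0)$. It decreases neither $m_2^d$ nor the binomial coefficient. Therefore

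$$M_d(j)\le g_1^{-l_1}g_2^{-l_2}M_d(0).$$

The function $F$ is holomorphic in the disk of radius $\sqrt{\pi^2+j^2h^2}$ about $jh$. So $|F^{(d)}(jh)|\le C_j\,d!\,\rho_j^{-d}$ for some $\rho_j>\pi$. The $j$th term of Eq. (12) is thus $O\big(d^2(\pi/\rho_j)^d\big)$ times the central term.

Together, these estimates show that for all large even $d$,

$$\frac{|\partial_\beta^d\chi^+|}{d!}\ge\frac{c_1c_2}{2}\,(d-2)!\,\Big(\frac\theta\pi\Big)^d .$$

The Taylor series has radius of convergence zero, so $\chi^+$ is not analytic at any resonant point.

**The remaining cases.** The set of points of analyticity is open, so it avoids the closure of the resonant points. That closure is the whole region $\alpha,\beta\ge0$. Exchanging faces $1$ and $2$ covers $\alpha,\beta\le0$. ∎
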